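# Turán densities of $r$-graphs on $r+1$ vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_k^r$ be the $r$-graph with $r+1$ vertices and $k$ edges. We prove that $\pi(H_k^r)=(1+o(1))k/r$ whenever $k\to\infty$, however slowly in terms of $r$. This was known for $k/\log r\to\infty$, and otherwise only up to a factor $2$. For the complete $r$-graph we prove that there is a constant $\mu$ with $\pi(K_{r+1}^r)=1-(\mu+o(1))/r$, and that $\mu<2.11$. The best previous upper bound on $\limsup r(1-\pi(K_{r+1}^r))$ was $4$. Both proofs develop the finite-field labellings of Ellis, Ivan and Leader.

## 1. Introduction

The Turán density $\pi(H)$ of an $r$-graph $H$ is the limit, as the number of vertices grows, of the largest edge density of an $H$-free $r$-graph. For $3\le k\le r+1$, let $H_k^r$ be the unique $r$-graph with $r+1$ vertices and $k$ edges. An $r$-graph is $H_k^r$-free when every $(r+1)$-set contains at most $k-1$ edges. The case $k=r+1$ is Turán's problem for the complete $r$-graph $K_{r+1}^r$.

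A *Turán $(n,r)$-system* is an $r$-graph in which every set of $n$ vertices contains an edge. The least asymptotic density of such a system is $t(n,r)=1-\pi(K_n^r)$.

### Previous results

Sidorenko's inequality [12] (see also [11]) gives
$$\pi(H_k^r)\le (k-2)/r. \tag{1}$$
The best known lower bounds for large $r$ are due to Pikhurko, Yang and Zhu [11]. Analysing a construction of Sidorenko [13], they showed that $\pi(H_k^r)=(1+o(1))k/r$ if $k/\log r\to\infty$. In the range $k=O(\log r)$ they determined $\pi(H_k^r)$ up to a factor $2e+o(1)$, and up to a factor $2+o(1)$ when $k\to\infty$. As reported in [11], Pickhardt independently found the order of magnitude.

For complete $r$-graphs, (1) reads $t(r+1,r)\ge 1/r$, a bound also due to de Caen [1] and to Tazawa and Shirakura. Frankl and Rödl [7] proved $t(r+1,r)\le(\ln r+O(1))/r$, and de Caen [2] conjectured that $r\,t(r+1,r)\to\infty$. Pikhurko [10] disproved this, and showed more generally that
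$$\sup_r \binom{r+R}{R}\,t(r+R,r)<\infty\quad\text{for every fixed }R\geq 1. \tag{2}$$
The best bound for $R=1$ and large $r$ is that of Gao, Kuang, Pikhurko and Wang [8]:
$$t(r+1,r)\le 4/(r+2)\quad\text{for all }r\ge1. \tag{3}$$

These results leave two questions open. Is (1) asymptotically sharp whenever $k\to\infty$? And does $r\,t(r+1,r)$ converge? We show that both answers are yes.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for all $3\le k\le r+1$ and $s=\min\{k,\,r+3-k\}$,*
$$k-Cs^{2/3}\ln s\ \le\ r\,\pi(H_k^r)\ \le\ k-2 .$$
*In particular, $\pi(H_k^r)=(1+o(1))k/r$ whenever $k\to\infty$, and $1-\pi(H_k^r)=(1+o(1))(r-k)/r$ whenever $r-k\to\infty$.*

**Theorem 2.** *For every fixed $R\ge1$, the limit*
$$\mu_R=\lim_{r\to\infty}\binom{r+R}{R}\,t(r+R,r)$$
*exists. Moreover $1\le\mu_1<2.11$. Thus $\pi(K_{r+1}^r)=1-(\mu_1+o(1))/r$.*

### The method

Ellis, Ivan and Leader [5, 6] label vertices by vectors over $\mathbb F_q$ and define set systems through linear dependence. In [6] they use one labelling on two consecutive layers. They also use, in coordinates, the following dual picture. If $d+2$ vectors span $\mathbb F_q^d$, their dependencies form a projective line. Each vector whose deletion preserves the span picks out one of the $q+1$ points of this line.

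We use these ideas with $q$ comparable to $r$.

* For Theorem 1, the $r$-subsets of an $(r+1)$-set fall into $q+1$ classes, and we must accept a controlled number of classes. Pikhurko, Yang and Zhu [11] do this by projecting dependencies randomly into $\mathrm{PG}(3,q)$ and testing membership in a cap, which loses the factor $2$. We follow their scheme but use Denniston's maximal arcs [4] in the plane. A projection to the plane degenerates too often for the usual blow-up argument. We overcome this by labelling multiplicities instead of vertices.
* For Theorem 2, a linear dependency selects a bounded number of vertices from a large set, almost without waste. This lifts Turán systems of small uniformity to large uniformity. Rare failures are repaired by Pikhurko's recursion [10].

## 2. Preliminaries

We put $t(n,0)=1$, corresponding to the system $\{\emptyset\}$. We use two standard facts.

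**(F1)** *On every finite vertex set there is a random Turán $(n,r)$-system that contains each $r$-set with probability at most $t(n,r)$.*

By averaging, the minimum density of a Turán $(n,r)$-system is nondecreasing in the number of vertices, so it is at most $t(n,r)$. Apply a uniformly random permutation to an optimal system.

**(F2)** $t(n+1,r+1)\le t(n,r)$.

Order the vertices and take all $(r+1)$-sets whose first $r$ elements form an edge of the system in (F1).

## 3. Proof of Theorem 1

The upper bound is (1). In this section all constants implied by $O(\cdot)$ are absolute.

It suffices to prove the lower bound for $s\ge s_0$, where $s_0$ is a large absolute constant. Indeed, suppose $s<s_0$. If $k<2s_0$, the bound is trivial for large $C$. Otherwise put $k'=r+3-s_0$. Then $s_0\le k'<k\le k'+s_0$, and we use $\pi(H_k^r)\ge\pi(H_{k'}^r)$.

So assume $s\ge s_0$ and put $\Delta=s^{2/3}\ln s$. We must show that
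$$r\,\pi(H_k^r)\ge k-O(\Delta). \tag{4}$$
There are three cases. The main one, $s=k<(\ln r)^3$, is treated in Section 3.2.

### 3.1. Point sets in the plane

**Lemma 3.** *Let $q$ be a power of $2$ and let $1\le L\le\sqrt q$ be an integer. There is a set $\mathcal A\subseteq\mathrm{PG}(2,q)$ with at most $L$ points on every line and with*
$$|\mathcal A|\ge (L-\log_2L-2)\,q .$$

*Proof.* We first recall Denniston's construction [4]. Let $d\le q$ be a power of $2$, and let $H$ be an additive subgroup of $\mathbb F_q$ of order $d$. Identify the affine plane with $\mathbb F_{q^2}$, write $\nu(z)=z^{q+1}$ for the norm, and put
$$A_d=\{z:\nu(z)\in H\}.$$
Then $|A_d|=1+(d-1)(q+1)$, which lies between $(d-1)q$ and $dq$.

Every affine line has the form $\{u(x+\zeta):x\in\mathbb F_q\}$ with $u\neq0$. On this line the norm equals
$$\nu(u)\big(x^2+(\zeta+\zeta^q)x+\nu(\zeta)\big).$$
If $\zeta\in\mathbb F_q$, this is $\nu(u)(x+\zeta)^2$, a bijective function of $x$. The line then contains exactly $d$ points of $A_d$.

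If $\zeta\notin\mathbb F_q$, the map $x\mapsto\nu(u)(x^2+(\zeta+\zeta^q)x)$ is additive and has a kernel of size $2$. Its image is a subgroup $J$ of index $2$. The norm therefore takes each value in one coset of $J$ exactly twice on the line. The line misses the origin, so this coset is $\mathbb F_q\setminus J$. Since $|H\setminus J|\in\{0,d/2\}$, the line contains $0$ or $d$ points of $A_d$.

Now write $L=d_1+\dots+d_\ell$ in binary, with $\ell\le\log_2L+1$. Let $\mathcal A$ be the union of independent uniformly random translates of $A_{d_1},\dots,A_{d_\ell}$. Each affine line contains at most $L$ points of $\mathcal A$, and the line at infinity contains none. The $i$th and $j$th translates have at most $d_id_j$ common points in expectation. Hence
$$\mathbb E|\mathcal A|\ge(L-\ell)q-L^2\ge(L-\ell-1)q. \qquad\blacksquare$$

### 3.2. The case $s=k<(\ln r)^3$

**Parameters.** Put $\delta=\Delta/k=k^{-1/3}\ln k$. Since $r>\exp(k^{1/3})$, we have $k^ar^{-b}=O(\delta)$ for any fixed $a\ge0$ and $b>0$. Choose a power $q$ of $2$ such that
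$$k^{2/3}\le\lambda:=r/q<2k^{2/3},$$
and set
$$h=(1+\delta)\lambda,\qquad L=\Big\lfloor\frac{k-1}{h+3}\Big\rfloor,\qquad N=\lceil r^{7/4}\rceil .$$
Then $L=\Theta(k^{1/3})$, $L\le\sqrt q$ and $L\lambda\ge(1-O(\delta))k$. Fix $\mathcal A$ as in Lemma 3, so that $|\mathcal A|\ge(1-O(\delta))Lq$.

**Labels.** Let the vertex set $V$ consist of $N$ parts $V_1,\dots,V_N$ of the same, arbitrarily large, size. Let $\Omega=[N]\times\{1,2,3\}$. If $B\subseteq V$ has at most three vertices in each part, define
$$\sigma(B)=\{(i,j):1\le j\le|B\cap V_i|\}\subseteq\Omega .$$
For $x\in B\cap V_i$ put $\tau_B(x)=(i,|B\cap V_i|)$. Then $|\sigma(B)|=|B|$ and
$$\sigma(B\setminus\{x\})=\sigma(B)\setminus\{\tau_B(x)\}. \tag{5}$$
Adding a vertex to $B$ can change $\sigma(B)$ in at most $N$ ways, and $N$ is much smaller than $q^2$. This is what will keep the projection to the plane from degenerating.

For each $\omega\in\Omega$, choose $v_\omega\in\mathbb F_q^{r-1}$ and $w_\omega\in\mathbb F_q^3$ uniformly, with all choices independent. For $S\subseteq\Omega$ let
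$$D(S)=\Big\{\alpha\in\mathbb F_q^\Omega:\ \operatorname{supp}\alpha\subseteq S,\ \sum_\omega\alpha_\omega v_\omega=0\Big\}$$
be its space of dependencies. Define the linear map $W:\mathbb F_q^\Omega\to\mathbb F_q^3$ by $W(\alpha)=\sum_\omega\alpha_\omega w_\omega$.

**The $r$-graph.** An $r$-set $B\subseteq V$ is an edge of $G$ if all of the following hold.

* **(a)** $B$ has at most two vertices in each part.
* **(b)** The vectors $v_\omega$ with $\omega\in\sigma(B)$ span $\mathbb F_q^{r-1}$. In this case $D(\sigma(B))$ is one-dimensional, and we let $\alpha_B$ be a generator.
* **(c)** At most $h$ vertices $x\in B$ satisfy $\alpha_B(\tau_B(x))=0$.
* **(d)** $W(\alpha_B)$ is nonzero and represents a point of $\mathcal A$.
* **(e)** For every $y\in V\setminus B$, the map $W$ is injective on $D(\sigma(B\cup\{y\}))$.

**Claim 4.** *$G$ is always $H_k^r$-free.*

*Proof.* Let $U$ be an $(r+1)$-set containing an edge. By (b) and (e), the space $D(\sigma(U))$ is two-dimensional and $W$ maps it injectively. Its image is therefore a line of $\mathrm{PG}(2,q)$.

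Each edge $B\subset U$ determines the one-dimensional subspace $\langle\alpha_B\rangle$ of $D(\sigma(U))$. By (d), this subspace is mapped to a point of $\mathcal A$ on that line. So at most $L$ different subspaces occur.

Fix an edge $B=U\setminus\{x_0\}$, and suppose that the edge $U\setminus\{x\}$ determines the same subspace. By (5), $\alpha_B(\tau_U(x))=0$. By (a), at most three vertices of $U$ lie in the part containing $x_0$. Every other $x\in U$ lies in $B$ and has $\tau_U(x)=\tau_B(x)$, so (c) leaves at most $h$ further choices for $x$.

Thus $U$ contains at most $L(h+3)\le k-1$ edges. $\blacksquare$

**Claim 5.** *The expected density of $G$ is at least $(1-O(\delta))k/r$.*

*Proof.* The proportion of $r$-sets that violate (a) is at most $\binom r3N^{-2}\le r^{-1/2}=O(\delta)$. Fix a set $B$ satisfying (a).

There are fewer than $q^{r-1}$ hyperplanes in $\mathbb F_q^{r-1}$. Each contains all $r$ vectors indexed by $\sigma(B)$ with probability $q^{-r}$. So (b) fails with probability at most $1/q=O(\delta)$.

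Given (b), the space $D(\sigma(B))$ is a uniformly random one-dimensional subspace of $\mathbb F_q^{\sigma(B)}$. This is because a uniformly random matrix stays uniform when multiplied on the right by an invertible matrix. For a uniformly random $\alpha\in\mathbb F_q^{\sigma(B)}$, the count in (c) is
$$\sum_{i:\,b_i>0} b_i\,\mathbf 1[\alpha(i,b_i)=0],\qquad b_i=|B\cap V_i|.$$
This is a sum of independent variables with values in $[0,2]$, and its mean is $r/q=\lambda$. By Chernoff's bound it exceeds $h$ with probability at most
$$\exp(-\delta^2\lambda/6)\le\exp(-(\ln k)^2/6)=O(\delta).$$
Conditioning on $\alpha\neq0$ at most doubles this probability. So (b) and (c) both hold with probability $1-O(\delta)$.

Now fix all the vectors $v_\omega$ so that (b) and (c) hold. Then $W(\alpha_B)$ is uniform in $\mathbb F_q^3$, so (d) holds with probability
$$|\mathcal A|(q-1)/q^3\ge(1-O(\delta))L/q.$$

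Finally, fix also the vectors $w_\omega$ for $\omega\in\sigma(B)$, so that (d) holds. Each set $\sigma(B\cup\{y\})$ equals $\sigma(B)\cup\{\omega\}$ for one of at most $N$ labels $\omega\notin\sigma(B)$. By (b), its space of dependencies is spanned by $\alpha_B$ and a vector $\beta$ with $\beta_\omega=1$. Since $w_\omega$ is still uniform, so is $W(\beta)$. Hence $W(\beta)\in\langle W(\alpha_B)\rangle$ with probability $q^{-2}$. It follows that (e) fails with conditional probability at most
$$Nq^{-2}=O(k^{4/3}r^{-1/4})=O(\delta).$$

Altogether, $B$ is an edge with probability at least
$$(1-O(\delta))L/q=(1-O(\delta))L\lambda/r\ge(1-O(\delta))k/r. \qquad\blacksquare$$

Since $|V|$ is arbitrarily large, Claims 4 and 5 give (4).

### 3.3. The case $s\ge(\ln r)^3$

This case also follows from [11]. We include a short proof.

Let $p=(k-\Delta)/r$, and take each $r$-subset of $[r^3]$ as an edge independently with probability $p$. Then delete every edge that lies in an $(r+1)$-set with at least $k$ edges.

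A variable $X\sim\mathrm{Bin}(r,p)$ has mean $k-\Delta$ and variance at most $\min\{k-\Delta,\,r-k+\Delta\}\le s+\Delta$. For large $s_0$, Bernstein's inequality gives
$$\mathbb P(X\ge k-1)\le\exp\Big(-\frac{(\Delta-1)^2}{3s}\Big)\le\exp\Big(-\frac{s^{1/3}(\ln s)^2}{4}\Big)\le r^{-5}.$$
So each $r$-set is a surviving edge with probability at least $p(1-r^{-2})$.

Blow up every vertex into a large class. The result is $H_k^r$-free, because an $(r+1)$-set with two vertices in one class contains at most two edges. Its expected density is at least $p(1-r^{-2})(1-r^{-1})\ge p-2/r$. This gives (4).

### 3.4. The case $s=r+3-k<(\ln r)^3$

Put $n=r+1$ and $j=r+2-k=s-1$. We construct an $r$-graph in which every $n$-set contains at least $j$ edges. Its complement is then $H_k^r$-free. The construction is one step of the recursion in [10].

Let $b=\lfloor n/j^2\rfloor$ and $m=n-jb\ge n(1-1/j)$, and order the vertices. Let $G_0$ contain each $(m-1)$-set independently with probability $p=(j+\Delta)/m$. Call an $m$-set *poor* if it contains fewer than $j$ members of $G_0$. By Chernoff's bound, a given $m$-set is poor with probability at most
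$$\exp\big(-\Delta^2/(2j+2\Delta)\big)\le j^{-4}.$$
By (F1) and (3), there is an independent random Turán $(b,b-1)$-system $T$ that contains each $(b-1)$-set with probability at most $4/b$.

Declare an $r$-set to be an edge if one of the following holds:

* its first $m-1$ elements form a member of $G_0$;
* its first $m$ elements form a poor set and, for some $0\le i<j$, its elements in positions $m+ib+1,\dots,m+ib+b-1$ form a member of $T$.

Consider an $n$-set. If its first $m$ elements do not form a poor set, it contains at least $j$ edges of the first kind. Otherwise, split its last $jb$ elements into $j$ consecutive blocks of size $b$. Each block has an element whose deletion leaves a member of $T$, and these deletions give $j$ distinct edges of the second kind. Therefore
$$r\big(1-\pi(H_k^r)\big)\le r\big(p+j^{-4}\cdot 4j/b\big)\le\frac{j+\Delta}{1-1/j}+O(1)=j+O(\Delta).$$
This gives (4) and completes the proof of Theorem 1. $\blacksquare$

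## 4. Proof of Theorem 2

Fix $R\ge1$. For $n\ge R$ write
$$t_n=t(n,n-R),\qquad c_n=\binom nR t_n,$$
and put $c_n=0$ for $0\le n<R$. By (F2) the sequence $t_n$ is nonincreasing, and by (2) the sequence $c_n$ is bounded. We must show that $c_n$ converges.

### 4.1. Lifting small systems

**Lemma 6.** *Let $q$ be a prime power, let $R<m\le n-R$, and let $Z\sim\mathrm{Bin}(m,1/q)$. Then*
$$t_n\le\frac q{q-1}\left(\frac{\mathbb E\,c_Z}{\binom mR}+\mathbb P(Z<R)\,t_{n-m}\right).$$

*Proof.* Take a large ordered vertex set. Label each vertex $x$ with an independent uniform vector $v_x\in\mathbb F_q^{m-1}$. Call a nonempty set $C$ a *core* if $\sum_{x\in C}\alpha_xv_x=0$ for some coefficients $\alpha_x$ that are all nonzero. Any $m$ labels are linearly dependent, so every $m$-set contains a core.

Suppose $|C|=m-\ell$, where $0\le \ell<m$. Up to scaling there are $(q-1)^{m-\ell-1}$ choices of coefficients, and each gives a zero sum with probability $q^{-(m-1)}$. Hence
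$$\mathbb P(C\text{ is a core})\le\frac{(q-1)^{m-\ell-1}}{q^{m-1}}=\frac q{q-1}\cdot\frac{\mathbb P(Z=\ell)}{\binom m\ell}. \tag{6}$$

Call an $m$-set *bad* if it contains no core of size at most $m-R$. A bad set must contain a core of size $m-\ell$ for some $\ell<R$. By (6), a given $m$-set is bad with probability at most $\frac q{q-1}\mathbb P(Z<R)$.

For each $\ell\ge R$, let $T_\ell$ be a random Turán $(\ell,\ell-R)$-system as in (F1), independent of the labels. Let $G_0$ consist of all disjoint unions $C\cup E$ in which, for some $R\le \ell<m$, the set $C$ is a core of size $m-\ell$ and $E\in T_\ell$. All members of $G_0$ have size $m-R$.

We have the identity $\binom m\ell\binom \ell R=\binom mR\binom{m-R}{\ell-R}$. Together with (6), it shows that a given $(m-R)$-set belongs to $G_0$ with probability at most
$$\frac q{q-1}\sum_{\ell=R}^{m-1}\binom{m-R}{\ell-R}\frac{\mathbb P(Z=\ell)}{\binom m\ell}\,t_\ell\ \le\ \frac q{q-1}\cdot\frac{\mathbb E\,c_Z}{\binom mR}.$$

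Let $G$ consist of the $(n-R)$-sets for which one of the following holds:

* the first $m-R$ elements form a member of $G_0$;
* the first $m$ elements form a bad set, and the remaining elements form a member of $T_{n-m}$.

The expected density of $G$ is at most the bound in the lemma. It remains to check that $G$ is always a Turán $(n,n-R)$-system.

Let $U$ be an $n$-set, let $U_1$ consist of its first $m$ elements, and let $U_2=U\setminus U_1$. If $U_1$ is not bad, it contains a core $C$ of size $m-\ell$ with $R\le \ell<m$. The $\ell$-set $U_1\setminus C$ contains some $E\in T_\ell$, and then $C\cup E\cup U_2\in G$. If $U_1$ is bad, choose $E\in T_{n-m}$ inside $U_2$. Then $U_1\cup E\in G$. $\blacksquare$

For $\lambda>0$, let $Y_\lambda$ be a Poisson variable with mean $\lambda$, and define
$$a(\lambda)=\mathbb E\,c_{Y_\lambda},\qquad \varepsilon(\lambda)=\mathbb P(Y_\lambda<R)^{1/(R+1)}\in(0,1).$$

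**Corollary 7.** *For every $\lambda>0$,*
$$\limsup_{n\to\infty}c_n\le\frac{a(\lambda)}{(1-\varepsilon(\lambda))^{R+1}}.$$

*Proof.* Write $\varepsilon=\varepsilon(\lambda)$ and $M=\limsup c_n<\infty$. Apply Lemma 6 with $m=\lfloor(1-\varepsilon)n\rfloor$ and with $q$ the least prime exceeding $m/\lambda$.

By the prime number theorem, $m/q\to\lambda$. So $Z$ converges to $Y_\lambda$ in total variation. As the sequence $(c_\ell)$ is bounded, $\mathbb E\,c_Z\to a(\lambda)$. Multiplying the inequality in Lemma 6 by $\binom nR$ and letting $n\to\infty$ gives
$$M\le(1-\varepsilon)^{-R}a(\lambda)+\varepsilon^{-R}\cdot\varepsilon^{R+1}M.$$
The corollary follows on rearranging. $\blacksquare$

### 4.2. The limit exists

Let $K\to\infty$ through the integers, and put $\lambda=K+K^{2/3}$. By Chebyshev's inequality, $\mathbb P(Y_\lambda<K)\to0$. In particular $\varepsilon(\lambda)\to0$.

For $\ell\ge K$ we have $c_\ell\le\binom \ell R t_K$. Also $\mathbb E\binom{Y_\lambda}R=\lambda^R/R!=(1+o(1))\binom KR$. Therefore
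$$a(\lambda)\le\frac{\lambda^R}{R!}\,t_K+\mathbb P(Y_\lambda<K)\sup_\ell c_\ell=c_K+o(1).$$
Corollary 7 now gives $\limsup_n c_n\le c_K+o(1)$. Hence $\limsup c_n\le\liminf c_n$, and $\mu_R$ exists.

### 4.3. The bound on $\mu_1$

Let $R=1$. Inequality (1) gives $\mu_1\ge1$.

For the upper bound we insert classical small systems into Corollary 7. We have $t_1=t_2=1$ and $t_3=1/2$, and Turán's construction gives $t_4\le4/9$. We also use the bound
$$t(2d+1,2d)\le\tfrac14+4^{-d}, \tag{7}$$
due to Giraud [9] for $d=2$ and to de Caen, Kreher and Wiseman [3] in general.

For completeness, here is a proof of (7). Split the vertices uniformly at random into two sides, and take a uniformly random bipartite graph between them. Let $e(B)$ be the number of its edges inside $B$. Select a $2d$-set $B$ if it meets both sides in an even number of vertices and $e(B)$ is even. This happens with probability $\frac14+4^{-d}$. A $(2d+1)$-set $U$ meets one side in a set $O$ of odd size, and
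$$\sum_{x\in O}e(U\setminus\{x\})=(|O|-1)\,e(U)$$
is even. The sum has an odd number of terms, so one term is even. The corresponding set $U\setminus\{x\}$ is selected, which proves (7).

By (7) and monotonicity, $t_5,t_6\le5/16$ and $t_\ell\le17/64$ for $\ell\ge7$. Since $a(\lambda)=\lambda e^{-\lambda}\sum_{i\ge0}t_{i+1}\lambda^i/i!$, we obtain
$$a(\lambda)\le\frac{17\lambda}{64}+\lambda e^{-\lambda}\left[\frac{47}{64}(1+\lambda)+\frac{15}{64}\cdot\frac{\lambda^2}2+\frac{103}{576}\cdot\frac{\lambda^3}6+\frac3{64}\Big(\frac{\lambda^4}{24}+\frac{\lambda^5}{120}\Big)\right].$$

Take $\lambda=11/2$. The square bracket is less than $17.031$ and $e^{-\lambda}<0.004087$, so $a(\lambda)<1.844$. Also $\varepsilon(\lambda)=e^{-11/4}<0.064$, so $(1-\varepsilon(\lambda))^2>0.876$. Corollary 7 gives
$$\mu_1<1.844/0.876<2.11 .$$
This completes the proof of Theorem 2. $\blacksquare$

## 5. Remarks

Theorem 2 improves the coding bounds derived from (3) in [8]. For example, let $K^+(n,1)$ be the least size of an asymmetric binary covering code of length $n$ and radius $1$. It is shown in [8] that
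$$K^+(n,1)\le\big(2\limsup_r\, r\,t(r+1,r)+o(1)\big)2^n/n.$$
The constant $8$ obtained there therefore becomes $4.22$.

We do not determine $\mu_1$, and in particular we do not know whether $\mu_1=1$. By Corollary 7, improving the bound we used for any single $t(\ell,\ell-1)$ improves our bound on $\mu_1$. The asymptotic value of $r\,\pi(H_k^r)$ for fixed $k$ also remains open.
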